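# On the Undecidability of Monadic Theories of Factorials, Powers, and Hardy Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the monadic second-order (MSO) theory of $\langle\mathbb N;<,P_1,\dots,P_d\rangle$ for unary predicates that grow smoothly but do not come from linear recurrence sequences. Write $\mathsf{Fac}=\{n!:n\in\mathbb N\}$, $b^{\mathbf N}=\{b^n:n\in\mathbb N\}$, and $\mathsf{Fib}$ for the set of Fibonacci numbers. Our results are unconditional and include the following:

- The MSO theory of $\langle\mathbb N;<,\mathsf{Fac},b^{\mathbf N}\rangle$ is undecidable for every $b\ge2$, although its first-order theory is decidable;
- The MSO theory of $\langle\mathbb N;<,\mathsf{Fac},\mathsf{Fib}\rangle$ is undecidable;
- The MSO theory of $\langle\mathbb N;<,\{\lfloor n\log n\rfloor:n\ge1\}\rangle$ is undecidable;
- If $f$ is a superlinear Hardy field function of polynomial growth and the values of $\lfloor f\rfloor$ form a predicate with decidable MSO theory, then $f(x)\sim\kappa x^d$ for some $\kappa>0$ and some integer $d$.

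The proofs use order words, dynamics on the torus, and Hilbert's tenth problem.

## 1 Introduction

Büchi [3] proved in 1962 that the MSO theory of $\langle\mathbb N;<\rangle$ is decidable. Four years later, Elgot and Rabin [7] showed that one may add the factorials, or the powers of a fixed base, or the $k$th powers, without losing decidability. Semënov [18] and Carton and Thomas [4] found large classes of further examples. Fratani and Sénizergues [8] obtained others, such as $\{n\lfloor\log_2 n\rfloor\}$, from iterated pushdown automata, and Nieuwveld and Ouaknine [15] treated certain oscillating linear recurrence sequences. The standard undecidable examples, in contrast, have the halting problem written into their definition.

It took much longer to combine the predicates of Elgot and Rabin. Berthé, Karimov, Nieuwveld, Ouaknine, Vahanwala, and Worrell [1] proved that the MSO theory of $\langle\mathbb N;<,2^{\mathbf N},3^{\mathbf N}\rangle$ is decidable. Their idea is to keep only the *order word*, which records how the predicates interleave, and to generate this word by a dynamical system. For geometric progressions, the order word is the cutting sequence of a straight line, and Kronecker's theorem describes its factors.

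The same paper points out that a decision procedure for factorials and squares would have to resolve the Brocard–Ramanujan problem. It does not consider factorials together with powers of a fixed base, and we know of no published result on this pair. No Diophantine obstacle stands in the way here, since divisibility alone keeps $n!$ and $b^k$ far apart. One might therefore expect decidability. We show that the opposite holds.

**Theorem** (See Cor. 4.2 and Prop. 4.4). *For every integer $b\ge2$, the structure $\langle\mathbb N;<,\mathsf{Fac},b^{\mathbf N}\rangle$ has an undecidable MSO theory and a decidable first-order theory.*

The order word of this pair is governed by $\lfloor\log_b n!\rfloor$. Our proof uses only the asymptotic behaviour of a few derivatives of $\log\Gamma$, and so it also yields a general theorem about single predicates.

**Theorem** (See Cor. 4.3). *Let $f$ belong to a Hardy field, and suppose that $f(x)/x^s\to\infty$ and $f(x)/x^{s+1}\to0$ for an integer $s\ge1$. Then the MSO theory of $\langle\mathbb N;<,P\rangle$ is undecidable, where $P$ is the set of values $\lfloor f(n)\rfloor$ for large $n$.*

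Examples include $n\log n$, $n\log\log\log n$, $n^{\sqrt2}$, and $n^2/\log n$. The hypothesis excludes only those superlinear functions of polynomial growth that are asymptotic to a monomial. Some such exclusion is necessary, because polynomials with integer coefficients give decidable theories [4].

The closest earlier undecidability results concern first-order logic over richer signatures. Brown and Konieczny [2] proved that Presburger arithmetic with a rounded Hardy field function is undecidable. Like them, and like Deshouillers, Drmota, Müllner, and Spiegelhofer [5], we use equidistribution to find prescribed polynomials inside $\lfloor f\rfloor$. Hieronymi and Schulz [10], and subsequently Karimov, Nieuwveld, and Ouaknine [11], derive undecidability from the occurrence of all patterns of a suitable kind. These proofs compare distant quantities using addition or a function symbol. With order and unary predicates, neither is available.

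Our approach reverses the use of cutting sequences in [1]. A single cutting sequence is uniformly recurrent and easy for automata to analyse. However, the cutting sequences of *all* directions in a fixed high dimension can encode Diophantine equations. We show that an automaton can extract all of them from $\lfloor f(n)\rfloor$ modulo a constant. It first passes to an inverse function, which locally imitates any cubic. It then passes to a Legendre transform, as in van der Corput's $B$-process [9], and this produces many independent linear motions. Most of the work lies in showing that the automaton, which sees only residues, cannot be misled.

*Structure of the paper.* Sec. 2 collects the background. Sec. 3 explains how residues determine differences of real functions. Sec. 4 states and proves the main results, and Sec. 5 lists some remaining questions.

## 2 Preliminaries

We write $\Delta e(x)=e(x+1)-e(x)$. The notation $A\lesssim B$ means $|A|\le CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

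### 2.1 Words, automata, and MSO

Automata are nondeterministic and read finite words. The *residue word* modulo $m$ of an integer sequence is obtained by reducing each term. A tuple of sequences on a common interval gives a word over tuples of residues.

We specify automata by lists of conditions. An automaton can guess marks and bounded labels, and can maintain modulo a constant any quantity whose increments it knows. It can track such a quantity exactly while the quantity stays bounded, and it can run another automaton on the letters it computes.

Suppose the elements of a predicate carry MSO-definable labels. Given an automaton, we can construct an MSO sentence stating that it accepts factors of the sequence of labels that start arbitrarily late [19]. Two definable labels of an element $x$ are the residue of $x$ modulo $m$, and the residue of the number of elements of a second predicate in $[0,x]$.

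### 2.2 Hardy fields

A *Hardy field* is a field of germs of real functions at $+\infty$ that is closed under differentiation [17]. Each element has a limit in $[-\infty,\infty]$, and we may assume that the field contains $x$. We need only the following properties.

**Definition 2.1.** A $C^{s+3}$ function $f$ on a half-line is *intermediate of order* $s\ge1$ if, with $u=f^{(s+1)}$,

- $f^{(s)}\to\infty$, $u>0$, and $u\to0$;
- $x^su(x)$ has a limit in $[0,\infty]$;
- $xu'/u\to\lambda$ and $x^2u''/u\to\lambda(\lambda-1)$ for some $\lambda\in[-1,0]$.

It follows that $u=x^{\lambda+o(1)}$, and that $u$ varies by a factor of at most 3 on $[x,2x]$ for large $x$.

**Lemma 2.2.** *A Hardy field function with $f/x^s\to\infty$ and $f/x^{s+1}\to0$ is intermediate of order $s$ on some half-line.*

*Proof.* All the relevant limits exist, and the growth assumptions force $f^{(s)}\to\infty$ and $u\to0$. Hence $u$ is eventually positive and is not integrable. The limit $\lambda$ of $v=xu'/u$ therefore lies in $[-1,0]$. Since $v$ converges, the limit of $xv'$ is zero. Finally, $x^2u''/u=xv'+v^2-v$. ∎

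The function $f(x)=\log\Gamma(x+1)$ is intermediate of order 1, since $f''\sim x^{-1}$, $f'''\sim-x^{-2}$, and $f^{(4)}\sim2x^{-3}$.

### 2.3 The theorems of Kronecker and Weyl

We use two classical facts [12]. Kronecker's theorem states that if $\theta_1,\dots,\theta_r$ are linearly independent over $\mathbb Q$, then every forward ray of $t\mapsto t(\theta_1,\dots,\theta_r)$ is dense in $(\mathbb R/m\mathbb Z)^r$. Weyl's theorem states that a non-constant polynomial with irrational leading coefficient is equidistributed modulo 1 along $\mathbb N$.

**Lemma 2.3.** *Let $P$ have degree $D\ge1$ and irrational leading coefficient, and let $m\ge1$ and $\eta>0$. There exists $t_0$ with the following property. For every real polynomial $R$ with the same leading term as $P$, there is an integer $0\le t\le t_0$ such that all coefficients of $R(t+x)-P(x)$ are within $\eta$ of $m\mathbb Z$.*

*Proof.* The substitution $x\mapsto x+1$ acts continuously on the torus of the $D$ lower coefficients modulo $m$. A non-trivial integer combination of the lower coefficients of $R(t+x)$ is a non-constant polynomial in $t$ with irrational leading coefficient. By Weyl's theorem and criterion, every forward orbit is dense. The preimages of the target neighbourhood thus cover the torus, and by compactness finitely many suffice. ∎

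This is the compactness argument that gives uniform recurrence in [1], applied to a unipotent map.

### 2.4 Semialgebraic families

Call a function *steady* on an interval if it is identically zero there, or has constant sign and its absolute value varies by a factor of at most 2. We use standard facts about semialgebraic sets from [6].

**Lemma 2.4.** *Fix a semialgebraic family of tuples $(w,\varphi_1,\dots,\varphi_n)$ of $C^1$ functions on compact intervals, and fix $\ell>0$. There exists $N$ with the following property. If $w$ gains at least $N$ across its interval, then there is a subinterval on which $w'>0$, $w$ gains $\ell$, and every $\varphi_j$ is steady.*

*Proof.* Put $\eta=(\log2)/\ell$. The interval splits into a bounded number of pieces on which $w'$, every $\varphi_j$, and every $|\varphi_j'|-\eta|\varphi_j|w'$ have constant sign. On one piece, $w'>0$ and $w$ gains $\gtrsim N$. If $|\varphi_j'|\le\eta|\varphi_j|w'$ on this piece for all $j$, we are done.

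It remains to bound the gain of $w$ on intervals where $w'>0$, $\varphi_j\ne0$, and $|\varphi_j'|>\eta|\varphi_j|w'$. For such an interval, let $u$ be the gain of $w$ and let $v=\max|\varphi_j|/\min|\varphi_j|$. The resulting pairs $(u,v)$ form a semialgebraic set, and all satisfy $v\ge e^{\eta u}$. Semialgebraic functions grow at most polynomially, so $u$ is bounded. ∎

### 2.5 Hilbert's tenth problem

Fix a recursively enumerable, non-recursive set $W$ of positive integers.

**Lemma 2.5.** *There is a finite system $\mathcal E$ of equations of the forms*
$$x_i=1,\qquad x_i+x_j=x_k,\qquad \operatorname{lcm}(x_i,x_j)=x_k$$
*such that $n\in W$ if and only if $\mathcal E$ has a solution in positive integers with $x_1=n$.*

*Proof.* The set $W$ is Diophantine [14], so it suffices to express multiplication. As in [16], we use $\operatorname{lcm}(x,x+1)=x(x+1)$. Then $z=xy$ is equivalent to $2z+x(x+1)+y(y+1)=(x+y)(x+y+1)$. ∎

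## 3 A toolbox for reading real functions

### 3.1 Traces

An integer sequence $e$ on an interval *traces* a real function $\varphi$ if $e(x)\le\varphi(x)\le e(x)+1$ at every integer of the interval. The next lemma is immediate from the definition and the mean value theorem.

**Lemma 3.1.** *Let $e$ trace $\varphi$.*

1. *If $\varphi$ is $C^q$, then $|\Delta^qe(x)-\varphi^{(q)}(\xi)|\le2^{q-1}$ for some $\xi\in(x,x+q)$.*
2. *An integer sequence $e'$ with $\Delta^qe'=\Delta^qe$ traces $\varphi-Q$ for a polynomial $Q$ of degree less than $q$.*
3. *If $\varphi$ is continuous and strictly increasing, $e(x)=k-1$, and $e(x+1)=k$, then $x\le\varphi^{-1}(k)\le x+1$. Thus the positions of the unit jumps of $e$ trace $\varphi^{-1}$.*

**Lemma 3.2.** *Let $\varphi$ be $C^q$ on an interval of length $J$. Suppose $\varphi^{(q)}$ has constant sign and varies by a bounded factor, and $|\varphi|\le A$ at $q+1$ points with mutual distances $\gtrsim J$. Then $\varphi^{(i)}\lesssim AJ^{-i}$ for $0\le i\le q$.*

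*Proof.* The divided difference at these points equals $\varphi^{(q)}(\xi)/q!$ for some $\xi$, which gives the case $i=q$. For $i<q$, interpolate $\varphi$ at $q$ of the points. The interpolating polynomial satisfies the bounds by Lagrange's formula, and the remainder satisfies them by Rolle's theorem. ∎

### 3.2 Recovering differences from residues

An automaton cannot tell a small number from a large number with the same residue. It can do so along a slowly varying sequence that is known to be small at one end.

**Lemma 3.3.** *For each $C\ge5$ there is $C'$ with the following property. Let $\Theta$ satisfy $\Theta'''>0$ and $|\Theta^{(4)}|\le C\Theta'''$ on $[k_0,K]$. Let $z$ be an integer sequence with $|z-\Theta|\le C$ and $|\Delta^3z(K-3)|\le C$. If $m\ge C'$ and each $\Delta^3z(k)$ is congruent modulo $m$ to some $\delta(k)\in[-5,5]$, then $\Delta^3z=\delta$ and $\Theta'''\le C'$.*

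*Proof.* Suppose $|\Delta^3z(k)|\le C$. Then $\Theta'''\le9C$ somewhere in $[k,k+3]$, so $\Theta'''\le9Ce^{4C}$ on $[k-1,k+3]$. Hence $|\Delta^3z(k-1)|\le9Ce^{4C}+8C$. For $C'=9Ce^{4C}+9C+1$, the congruence forces $\Delta^3z(k-1)=\delta(k-1)$. We conclude by downward induction. ∎

## 4 Order words of intermediate growth

### 4.1 Overview

Our main result is the following.

**Theorem 4.1.** *Let $f$ be intermediate of order $s$, and let $\alpha$ be the residue word of $\lfloor f(n)\rfloor$ modulo $2^{s+2}$. It is undecidable whether a given automaton accepts factors of $\alpha$ that start arbitrarily late.*

We first derive the results stated in the Introduction.

**Corollary 4.2.** *The MSO theories of $\langle\mathbb N;<,\mathsf{Fac},b^{\mathbf N}\rangle$, for any $b\ge2$, and of $\langle\mathbb N;<,\mathsf{Fac},\mathsf{Fib}\rangle$ are undecidable.*

*Proof.* There are $\lfloor\log_bn!\rfloor+1$ powers of $b$ in $[0,n!]$. Apply Thm. 4.1 to $\log_b\Gamma(x+1)$ and use Sec. 2.1.

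The $k$th Fibonacci number is the integer nearest to $\phi^k/\sqrt5$, where $\phi$ is the golden ratio. Only finitely many factorials are Fibonacci numbers [13]. For large $n$, the number of Fibonacci numbers in $[0,n!]$ therefore differs by a constant from $\lfloor\log_\phi(\sqrt5\,n!)\rfloor$, and the same argument applies. ∎

**Corollary 4.3.** *If $f$ is intermediate, and in particular if $f$ is as in Lem. 2.2, then the values $\lfloor f(n)\rfloor$ for large $n$ form a predicate with undecidable MSO theory.*

*Proof.* Since $f'\to\infty$, the sequence $\lfloor f(n)\rfloor$ is eventually strictly increasing. Label the elements of the predicate by their residues. ∎

For a Hardy field function, each ratio $f(x)/x^d$ has a limit. The last claim of the abstract follows.

**Proposition 4.4.** *The first-order theory of $\langle\mathbb N;<,\mathsf{Fac},b^{\mathbf N}\rangle$ is decidable.*

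*Proof.* Let $p$ be a prime dividing $b$. All factorials and powers of $b$ beyond a computable bound are divisible by $p^t$, so the gaps between them tend to infinity effectively. Large factorials are not powers of $b$, and at least $\lfloor\log_b(n+1)\rfloor$ powers lie between $n!$ and $(n+1)!$.

Sentences of quantifier rank $q$ do not distinguish $w^k$ from $w^{k'}$ when $k,k'\ge2^q$, and this equivalence respects concatenation [19]. Shortening first the gaps and then the runs of powers, we obtain a computable ultimately periodic word that satisfies the same sentences of rank $q$. ∎

The proof of Thm. 4.1 consists of three reductions. Each has a part (a), which realises ideal objects, and a part (b), which describes everything else that the automaton might accept. The parts (b) involve two classes of sequences.

**Definition 4.5.** A finite integer sequence is *near-cubic* if it traces a function $P$ with $\varepsilon\le P'''\le2\varepsilon$ and $|P^{(4)}|\le\varepsilon^2$ for some $\varepsilon>0$.

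A tuple of integer sequences on an interval of length $J$ is *admissible* if each of them traces a function $h=h^*+E$ with
$$|h''|\le1,\qquad |E'|\le J^{-1},\qquad |E''|\le J^{-2}.$$
Here $h^*$ is the sum of an affine function and the square root of a polynomial of degree at most 3 that is positive on the interval.

A *cubic word* is a word $\Delta^2\lfloor P\rfloor$, taken on a finite interval, where $P$ is a cubic with leading coefficient in $(0,1/100)$. A *linear word* is the residue word modulo 5 of a tuple $(\lfloor\lambda_1\rfloor,\dots,\lfloor\lambda_r\rfloor)$ on a finite interval, where the $\lambda_i$ are affine and take no integer value at the integers of that interval. For slopes in $(0,1]$, a linear word is a cutting sequence sampled at integer times.

**Proposition 4.6.** *For $f$ and $\alpha$ as in Thm. 4.1 there is $n_0$ such that, from a regular language $L\subseteq\{-3,\dots,3\}^+$, we can compute a regular language $L'$ with these properties.*

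- (a) *If $L$ contains a cubic word, then $L'$ contains factors of $\alpha$ that start arbitrarily late.*
- (b) *If $L'$ contains a factor of $\alpha$ that starts after $n_0$, then $L$ contains $\Delta^2e$ for a near-cubic $e$.*

**Proposition 4.7.** *Fix $r$. From a regular language $L$ over $(\mathbb Z/5)^r$ we can compute a regular language $L'\subseteq\{-3,\dots,3\}^+$ with these properties.*

- (a) *If $L$ contains a linear word, then $L'$ contains a cubic word.*
- (b) *If $L'$ contains $\Delta^2e$ for a near-cubic $e$, then $L$ contains the residue word of an admissible tuple.*

**Proposition 4.8.** *For some $r$ there is a computable sequence of regular languages $L_n$ over $(\mathbb Z/5)^r$ with these properties.*

- (a) *If $n\in W$, then $L_n$ contains a linear word.*
- (b) *If $L_n$ contains the residue word of an admissible tuple, then $n\in W$.*

*Proof of Thm. 4.1.* Apply Prop. 4.7 and then Prop. 4.6 to $L_n$. By the parts (a) and (b), the resulting language contains arbitrarily late factors of $\alpha$ if and only if $n\in W$. ∎

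The constants chosen below do not depend on $n$ or on $L$. They are built into the reductions and need not be computed.

### 4.2 From intermediate functions to cubics

We prove Prop. 4.6. Put $m=2^{s+2}$. The automaton uses constants $N$, $N_1$, and an even number $m_1$. Implied constants depend only on $s$. The first condition is the following.

- (A1) The input is the residue word modulo $m$ of a sequence $e$ with $|\Delta e(x)-i(x)|\le1$, where the counter $i(x)$ rises from 0 to $N$ in steps of 0 or 1.

The level sets of the counter are called *blocks*. In every block $i$, the automaton marks a subinterval, called a *trial*, and checks three more conditions.

- (A2) On the trial, $e(x)-ix$ has increments in $\{0,1\}$. There are consecutive jump positions $z(0)<\dots<z(K)$ such that $z(K)-z(K-3)\le20$ and $z(K)+2$ lies in the trial.
- (A3) For some $k_0\ge2$, each $\Delta^3z(k)$ with $k_0\le k\le K-3$ is congruent modulo $m_1$ to some $\delta(k)\in[-5,5]$.
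- (A4) The number $\Delta^2z(k_0)$ is not congruent modulo $m_1$ to any integer in $[-N_1,N_1]$. On some interval $[k_0,k_1]$ with $k_1\le K$, there is an integer sequence $e'$ with $\Delta^3e'=\delta$ and $\Delta^2e'\in L$.

Call $F$ *good* on an interval of positive reals if $F''>0$, if $F''(x)\le2F''(x')$ whenever $x'\le x$, and if one of the following holds throughout:

- (i) $|F'''|\le (F'')^2/2$ and $|F^{(4)}|\le (F'')^3$;
- (ii) $1/2\le-xF'''/F''\le2$ and $x^2|F^{(4)}|\le3F''$.

Subtracting an affine function preserves goodness. If $x^sf^{(s+1)}$ has a finite limit, then $s=1$ and $\lambda=-1$. In that case $f$ is eventually good of type (ii), and $x^2f''\to\infty$.

**Proof of (b).** Suppose the input is a factor of $\alpha$ on $[x_0,x_1]$, where $x_0\ge n_0$. We have $|\Delta^{s+1}e|\le3\cdot2^{s-1}$ and $|\Delta^{s+1}\lfloor f\rfloor|\le2^s+1$. These two differences are congruent modulo $m$, so they are equal. Hence $e$ traces $\rho=f-Q$ with $\deg Q\le s$.

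*Step 1: $\rho$ is good on some block.* By the remark above, we may assume that $x^sf^{(s+1)}\to\infty$. Let $Y=[x_0,\min(x_1,2x_0)]$ and $M=\max_Y|\rho''|$. Lem. 3.2, applied to $\rho''$ with $q=s-1$, and Def. 2.1 give
$$f^{(s+1)}\lesssim M|Y|^{1-s},\qquad \rho'''\lesssim M/|Y|,\qquad\rho^{(4)}\lesssim M/|Y|^2\qquad\text{on }Y.$$

Each unit interval $[x,x+1]$ contains a point where $\rho'$ is within 2 of $i(x)$. If $x_1\le2x_0$, this gives $M|Y|\ge N-4$. Otherwise $M|Y|\gtrsim x_0^sf^{(s+1)}(x_0)$, which exceeds $N$ when $n_0$ is large. In both cases $|Y|\ge N$.

There is a subinterval $Y'$ of length $\gtrsim|Y|$ on which $|\rho''|\ge M/2$. On $Y'$ the derivative $\rho'$ changes by $\gtrsim N$. Since the counter never decreases, for large $N$ we have $\rho''>0$ on $Y'$, and $Y'$ contains a whole block. There $\rho'''\lesssim M^2/N$ and $\rho^{(4)}\lesssim M^3/N^2$, so (i) holds.

*Step 2: the inverse function.* In this block put $F=\rho-ix$, shifted by an integer so that the jump at $z(k)$ is from $k-1$ to $k$. Convexity and (A2) give $0<F'\le2$ on $[z(0)+1,z(K)+1]$. Thus $z$ traces $G=F^{-1}$ on $[1,K]$. Differentiating,
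$$G''=-\frac{F''}{F'^3},\qquad G'''=\frac{3F''^2-F'F'''}{F'^5},\qquad G^{(4)}=\frac{-15F''^3+10F'F''F'''-F'^2F^{(4)}}{F'^7}.$$
Put $a=F''/F'^2$. Put $b=0$ in case (i) and $b=1/(xF')$ in case (ii). In both cases,
$$-G''=\frac a{F'},\qquad G'''\asymp\frac{a(a+b)}{F'},\qquad G^{(4)}\lesssim(a+b)G'''.\tag{1}$$

As a function of the level $y=F(x)$, the quantity $F'^2$ has derivative $2F''$. Hence $a\le1$ for $y\ge2$. Convexity gives $xF'\ge y-1$, so also $b\le1$. On $[2,K]$ we therefore have
$$G^{(4)}\lesssim G''',\qquad G^{(4)}\lesssim (G''')^2/|G''|.\tag{2}$$

*Step 3: conclusion.* For large $m_1$, Lem. 3.3 gives $\Delta^3z=\delta$ and $G'''\lesssim1$ on $[k_0,K]$. So $e'$ traces $P=G-Q'$ with $\deg Q'\le2$. Since $|\Delta^2e'|\le3$, we have $P''\lesssim1$, and so $G''$ varies by $O(1)$ on $[k_0,k_1]$. By (A4), $|G''|\ge N_1-O(1)$ there.

Now (2) gives $G^{(4)}\lesssim(G''')^2/N_1$, so $\log G'''$ varies by $O(1/N_1)$. For large $N_1$, the sequence $e'$ is near-cubic. The implied constants do not depend on $m_1$, so we may also require $m_1\ge4N_1+100$. ∎

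**Proof of (a).** We first claim that there are arbitrarily late intervals, and polynomials $Q\in m\mathbb Z[x]$, such that $\rho=f-Q$ is good, $\rho'$ runs through $[-1/2,N+1/2]$, and $\sup\rho''$ is arbitrarily small.

If $s=1$, take $Q=mtx$ for a large integer $t$. Either (ii) holds, or $xf''\to\infty$. In the latter case the interval has length $O(1/f'')=o(x)$, and (i) holds.

If $s\ge2$, take the target $x^2/(2T)+\xi'x^s$ on $[-T,(N+1)T]$, where $T$ is a large integer and $\xi'$ is a tiny irrational number. The sequence $f^{(s)}(n)/s!$ tends to infinity with increments tending to zero. Modulo $m$ it therefore approaches the leading coefficient of the target along a subsequence. Taylor's theorem and Lem. 2.3 give arbitrarily late intervals on which $f-Q$ is as close as we wish in $C^4$ to a translate of the target. This proves the claim.

Below, $o(1)$ refers to a sequence of such intervals. Take $e=\lfloor\rho\rfloor$, and let $i(x)$ be the integer nearest to $\rho'(x)$. Then (A1) holds. In block $i$, let the trial run from the zero of $F'=\rho'-i$ to the point where $F'=1/4$. Then (A2) holds, and so does (1).

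At any level where $G'''\le1$, (1) gives $a^{5/2}\lesssim\sqrt{F''}$, so $a=o(1)$. In case (ii) we also have $b^2=a/(x^2F'')=o(1)$. At such levels,
$$G^{(4)}=o(G''').\tag{3}$$
Level 2 lies at bounded height above the minimum of $F$. Up to that level $F''$ varies by a bounded factor; in case (ii) this is because $(F'')^{-1/2}=o(x)$. Hence $a\gtrsim1$ at level 2, and so $G'''>1$ there. At level $K$ we have $G'''=o(1)$.

Let $\Delta^2\lfloor P\rfloor\in L$ be a cubic word, with $P$ considered on $[0,H]$. After adding a small constant and perturbing the leading coefficient $\xi$, we may assume that $\xi$ is irrational and that $P$ takes no integer value at $0,\dots,H$.

Consider the last level at which $G'''=6\xi$. Beyond it we have $G'''<6\xi$, and by (3) we have $G'''=6\xi+o(1)$ for any bounded number of further levels. Apply Lem. 2.3 modulo $m_1$ to $\widetilde P=P+\frac{m_1}2\binom x2$. We obtain a later level $k_0$ and a polynomial $Q'\in m_1\mathbb Z[x]$ of degree at most 2 with
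$$z(k_0+x)=\lfloor\widetilde P(x)\rfloor+Q'(x)\qquad(0\le x\le H).$$
Lem. 3.1 gives $|\Delta^3z(k)|\le5$ for all $k\ge k_0$, which is (A3). Moreover, $\Delta^2z(k_0)$ is within 3 of $m_1/2$ modulo $m_1$. Thus (A4) holds with $e'(k_0+x)=\lfloor P(x)\rfloor$. This applies in every block. ∎

### 4.3 From cubics to cutting sequences

We prove Prop. 4.7. Let $p_1,\dots,p_r$ be distinct odd primes, and put $k_i=(p_i-1)/2$. The automaton uses constants $m_2$ and $T_*$. Implied constants depend only on $r$.

The input $\Delta^2e$ determines $e$ up to an affine function and a translation of the variable. Neither affects whether $e$ is near-cubic, and the automaton guesses the residues it needs. It also guesses a counter $j(x)$, rising from some $j_{\min}$ to some $K$ in steps of 0 or 1, with $|\Delta e(x)-j(x)|\le1$. We again call its level sets blocks. The conditions are as follows.

- (B1) Each block $j$ contains a *valley* $[v_j,w_j]$, at distance at least 3 from the ends of the block. This means that $e(x)-jx$ has a constant value $I(j)$ on $[v_j,w_j]$, and has the value $I(j)+1$ at $v_j-1$ and $w_j+1$.
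- (B2) Each $\Delta^3I(j)$ with $j_{\min}+2\le j\le K-3$ is congruent modulo $m_2$ to some $\delta(j)\in[-5,5]$. Moreover, $w_K-v_{K-3}\le1000$.
- (B3) There are $j_1\ge j_{\min}+2$ and $j_1+4\le j_2<K$ such that $\delta(j_1)=1$ and $\delta(j)=0$ for $j_1<j\le j_2-3$. Moreover, $w_j-v_j\le2$ for $j_2-3\le j\le j_2$, and $v_{j_2+1}-w_{j_2}\ge T_*$.
- (B4) For all $j$ in some subinterval of $(j_1,j_2]$, the sequence $e(x)-jx$ rises in steps of 0 or 1 from the valley to $I(j)+\max_ik_i+1$, within block $j$. Let $z_i(j)$ be the position at which it jumps from $I(j)+k_i$ to $I(j)+k_i+1$. The residue word of $(z_1,\dots,z_r)$ modulo 5 lies in $L$.

**Proof of (b).** Let $e$ trace $P$ as in Def. 4.5, and normalise so that $j_{\min}=0$.

*Step 1: the Legendre transform.* The function $P''$ is increasing. Valley 0 shows that $P''>0$ from $w_0+1$ onwards, and $|\Delta^2e|\le3$ shows that $P''\le5$ up to $w_K+1$. For $j\ge1$, the equation $P'=j$ has a solution in $(v_j-1,w_j+1)$. On $[1,K]$ define
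$$X=(P')^{-1},\qquad T=X'=1/P''(X),\qquad\Phi(y)=P(X(y))-yX(y).$$
Then $T\ge1/5$, and
$$\Phi'=-X,\qquad\Phi''=-T,\qquad\Phi'''=P'''(X)\,T^3\asymp\varepsilon T^3,\qquad\Phi^{(4)}\lesssim\varepsilon^2T^5.$$
Since $(T^{-2})'=2P'''(X)\ge2\varepsilon$, we have $\varepsilon T^2\le1/2$ on $[2,K]$. Hence $\Phi^{(4)}\lesssim\Phi'''$ there.

Evaluating $P(x)-jx$ at $v_j$ and at the integer nearest to $X(j)$ gives
$$I(j)-1\le\Phi(j)\le I(j)+1.\tag{4}$$
For $K-3\le j\le K$, (B2) shows that $I(j)$ differs by $O(1)$ from $e(v_K)-jv_K$, which is affine in $j$. Thus $\Delta^3I(K-3)=O(1)$. For large $m_2$, Lem. 3.3 gives $\Delta^3I=\delta$ and $\Phi'''\lesssim1$ on $[2,K]$.

*Step 2: the phase varies slowly.* By (B3) there is a polynomial $\ell$ of degree at most 2 with $I(j)=\ell(j)-1$ for $j_1<j\le j_2$ and $I(j_1)=\ell(j_1)-2$. Put
$$\gamma=\ell-\Phi,\qquad\tau=-\ell'',\qquad J=j_2-j_1,\qquad\kappa=\varepsilon\tau^3.$$
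By (4), $0\le\gamma\le3$ at the integers of $[j_1,j_2]$, and $\gamma(j_1)\ge1$. Since $\gamma'''\lesssim1$, it follows that $\gamma''=T-\tau$ is $O(1)$ on $[j_1,j_2]$.

The function $T$ is decreasing, so the last part of (B3) gives $\tau\ge T_*-O(1)$. We may thus take $\tau$ as large as we wish. It follows that $-\gamma'''\asymp\kappa\lesssim1$ on $[j_1,j_2]$. It also follows that $P''=\tau^{-1}+O(\tau^{-2})$ within distance $\tau/2$ of $X([j_1,j_2])$.

For $j_2-3\le j\le j_2$, the point $v_j-1$ is within 4 of $X(j)$, and $P(x)-jx\ge\ell(j)$ there. Hence $\gamma(j)\lesssim1/\tau$ at these four integers. By Lem. 3.2, the derivatives of $\gamma$ at $j_2$ of order at most 3 are $O(1/\tau)$, and so $\kappa\lesssim1/\tau$. Taylor's theorem gives $1\le\gamma(j_1)\lesssim J^3/\tau$. Applying Lem. 3.2 to the whole of $[j_1,j_2]$, we conclude that
$$J\gtrsim\tau^{1/3},\qquad\kappa\lesssim J^{-3},\qquad\gamma^{(q)}\lesssim J^{-q}\ \ (q\le3),\qquad\gamma^{(4)}\lesssim\kappa^2/\tau\lesssim J^{-6}/\tau.\tag{5}$$
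In particular, $\gamma\ge-1/4$ on the real interval $[j_1,j_2]$.

*Step 3: the output is admissible.* Fix $k=k_i$. Let $h(y)>X(y)$ be the solution of $P(h)-yh=\ell(y)+k$. By (B4), $z_i$ traces $h$. Write $h=X+\sqrt\tau\,U$. By Taylor's formula, the equation becomes
$$U^2M(y,U)=2(k+\gamma(y)),\qquad M(y,U)=2\tau\int_0^1(1-v)P''\big(X(y)+v\sqrt\tau\,U\big)\,dv.$$

We measure $C^2$ norms in the variables $\sigma=y/J$ and $U$, with $U$ bounded. We have $M=1+O(1/\tau)$, and by (5),
$$\partial_\sigma M\lesssim\kappa J/\tau,\qquad\partial_UM\lesssim\kappa\tau^{-3/2},\qquad\partial_\sigma^2M\lesssim\kappa^2J^2/\tau^2.$$
The other second derivatives are $O(\kappa^2J/\tau^3)$. Thus $M-1$ is $O(1/\tau)$ in $C^2$. Since $\gamma$ is bounded in $C^2$ and $k+\gamma\ge3/4$, implicit differentiation gives $U=\sqrt{2(k+\gamma)}+O(1/\tau)$ in $C^2$.

Let $\gamma_0$ be the cubic Taylor polynomial of $\gamma$ at $j_1$. By (5), $\gamma-\gamma_0=O(1/\tau)$ and $X+\ell'=\gamma'=O(1/J)$, both in $C^2$. Therefore
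$$h=-\ell'+\sqrt{2\tau(k+\gamma_0)}+E,\qquad E=O(\tau^{-1/3})\text{ in }C^2.$$
Returning to the variable $y$, we also have $h''\lesssim\sqrt\tau/J^2\lesssim\tau^{-1/6}$. For large $T_*$, the tuple $(z_1,\dots,z_r)$ is admissible. ∎

**Proof of (a).** Let $L$ contain the linear word given by $\lambda_1,\dots,\lambda_r$ on $[0,H]$. The numbers $\sqrt{p_i}$ are linearly independent over $\mathbb Q$, and so are their inverses. By Kronecker's theorem, choose $S>0$ such that each $-S/\sqrt{p_i}$ is very close, modulo 5, to the slope of $\lambda_i$.

As $\tau$ runs over the multiples of 10, the gaps between the values $\sqrt\tau$ tend to zero. So there are arbitrarily large such $\tau$ for which each $\sqrt{\tau p_i}$ is very close, modulo 5, to $\lambda_i(0)$. For these $\tau$, put
$$j_0=\Big\lfloor\frac{3\sqrt\tau}{2S}\Big\rfloor,\qquad c=\frac1{2j_0^3},\qquad P(x)=\frac{x^2}{2\tau}+c\Big(\frac x\tau\Big)^3-\frac1\tau.$$
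Here $S$ is fixed and $\tau\to\infty$, so $c\asymp\tau^{-3/2}$.

Take $e=\lfloor P\rfloor$, let $j(x)$ be the integer nearest to $P'(x)$, and put $j_{\min}=-2j_0-2$. From block $j_{\min}$ onwards, $P''\ge(1-o(1))/\tau$ and $-T'=\Phi'''=o(1)$. Let $K$ be the first index with $T(K)\le101$.

In each block, $P(x)-jx$ is convex, has slope at most $1/2$ in absolute value, and rises by more than 10 on both sides of its minimum. This gives (B1). We have $-1<I(j)-\Phi(j)<1/100$, so $|\Delta^3I|\le5$. The last four valleys lie in an interval of length less than 400. This gives (B2).

Put $\ell(j)=-j^2\tau/2$. For $j_{\min}\le j\le4$ and $x=j\tau+u$ with $u=O(\sqrt\tau)$,
$$P(x)-jx-\ell(j)=\frac{u^2}{2\tau}+c\Big(j+\frac u\tau\Big)^3-\frac1\tau=\frac{u^2}{2\tau}+cj^3+O(1/\tau).\tag{6}$$
At $u=0$ this is negative. Its minimum is $cj^3+O(1/\tau)$, which changes by $o(1)$ from one $j$ to the next. It is about $-1/2$ at $j=-j_0$ and about $-4$ at $j=-2j_0$.

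Hence there is $j_1\in(-2j_0,-j_0)$ with $I(j_1)=\ell(j_1)-2$ and $I(j)=\ell(j)-1$ for $j_1<j\le3$. For $0\le j\le3$, the middle expression of (6) is negative exactly at the integers $|u|\le1$. Consecutive valleys are about $\tau$ apart. So (B3) holds with $j_2=3$.

Finally, let $j=-j_0+y$ with $0\le y\le H$. Then $cj^3=-\frac12+\frac{3y}{2j_0}+O(1/\tau)$. The expression (6) reaches the value $k_i$ at
$$u=\sqrt{\tau\,(p_i-3y/j_0)}+o(1)=\sqrt{\tau p_i}-\frac{S}{\sqrt{p_i}}\,y+o(1).$$
Since $j\tau\equiv0\pmod5$ and $\lambda_i(y)\notin\mathbb Z$, we get $z_i(j)\equiv\lfloor\lambda_i(y)\rfloor\pmod 5$. This gives (B4). ∎

### 4.4 Diophantine equations in cutting sequences

We prove Prop. 4.8. Let the system $\mathcal E$ of Lem. 2.5 have the variables $x_1,\dots,x_t$. We use $r=t+2$ tracks, indexed by $1,\dots,t$ and by two auxiliary indices $0$ and $\infty$. The value of $x_i$ will be the period of track $i$. The auxiliary tracks act as a vernier scale and force the others to be exactly periodic.

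The automaton checks that each track is the residue word of a sequence $e_i$ with increments in $\{0,1\}$. A position $y$ with $\Delta e_i(y)=1$ is an *$i$-mark*. The automaton divides the input into $N$ consecutive *laps* and checks the following in each lap, for constants $N$ and $m_3$.

- (C1) The lap starts at a position $y_0$ that is both a $0$-mark and an $\infty$-mark. The next $0$-mark is some $y_1$ in the lap, and the next $\infty$-mark is $y_1+1$, also in the lap.
- (C2) The difference $e_0-e_\infty$ gains 1 over the lap and stays within 2 of its initial value.
- (C3) For $1\le i\le t$, there are at least two $i$-marks in $[y_0,y_1]$, and all gaps between consecutive $i$-marks in the lap are congruent modulo $m_3$.
- (C4) Each equation of $\mathcal E$, as well as the equation $x_1=n$, has a witness in the lap.

Witnesses are defined as follows.

- For $x_i=c$, a witness is a pair of consecutive $i$-marks at distance $c$.
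- For $x_i+x_j=x_k$, it is a triple $y<y'<y''$ such that $y,y'$ are consecutive $i$-marks, $y',y''$ are consecutive $j$-marks, and $y,y''$ are consecutive $k$-marks.
- For $\operatorname{lcm}(x_i,x_j)=x_k$, it is a pair of consecutive $k$-marks that are also consecutive among the common marks of $i$ and $j$.

**Proof of (a).** Let $A_1,\dots,A_t$ be a solution with $A_1=n$. Let $A_0\ge2$ be a common multiple of these numbers, and put $A_\infty=A_0+1$. For $\lambda_i(y)=(y+A_i-\frac12)/A_i$, the $i$-marks are the multiples of $A_i$. Take laps of length $A_0A_\infty$.

Only the witnesses for addition need comment. If $A_i+A_j=A_k$, we need $y$ with $A_i\mid y$, $A_k\mid y$, and $y\equiv-A_i\pmod{A_j}$. These congruences are pairwise compatible, because $\gcd(A_k,A_j)=\gcd(A_i,A_j)$ divides $A_i$. They therefore have a solution in $[0,A_0)$. ∎

**Proof of (b).** The second differences of the admissible sequences are at most 3 in absolute value, and those of the $e_i$ are at most 1. They agree modulo 5, so they are equal. By Lem. 3.1, the tuple $(e_i)$ is itself admissible. Let $e_i$ trace $h_i=h_i^*+E_i$. Implied constants below are absolute, and $h_i'\lesssim1$.

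Put $w=h_0-h_\infty$ and $w^*=h_0^*-h_\infty^*$. By (C2), on the $\nu$th lap $w^*$ equals $\nu$ plus a fixed constant plus $O(1)$. Fix a large constant $\ell$. For large $N$, Lem. 2.4 gives an interval $Y$ on which $w^*$ increases by $\ell$, and on which $(w^*)'$ and all $(h_i^*)'$ and $(h_i^*)''$ are steady.

The interval $Y$ contains $\gtrsim\ell$ whole laps, so every $h_i^*$ gains $\gtrsim\ell$ on it. Thus $(w^*)'$ and all $(h_i^*)'$ are $\gtrsim\ell/|Y|$, whereas $|E_i'|\le1/|Y|$. For large $\ell$, there are therefore positive numbers $\omega$ and $\sigma_i$ such that, on $Y$,
$$w'\asymp\omega\gtrsim1/|Y|,\qquad h_i'\asymp\sigma_i\gtrsim 1/|Y|.$$
Since $(h_i^*)''$ is steady, it is $O(\sigma_i/|Y|)$. Together with $|E_i''|\le|Y|^{-2}$, this gives
$$h_i''\lesssim\sigma_i\omega.\tag{7}$$

Fix a lap in the interior of $Y$. By (C1), $h_0$ takes consecutive integer values at points $u\in[y_0,y_0+1]$ and $u'\in[y_1,y_1+1]$. The function $h_\infty$ takes consecutive integer values within distance 2 of these points. Hence $w(u')-w(u)\lesssim\sigma_\infty$, while $u'-u\asymp1/\sigma_0$. It follows that $\omega\lesssim\sigma_0\sigma_\infty$.

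For $1\le i\le t$, (C3) gives $1/\sigma_i\lesssim y_1-y_0+1$. The right-hand side is $O(1/\sigma_0)$ and also $O(1/\sigma_\infty)$. So $\omega\lesssim\sigma_i^2$, and (7) yields
$$(h_i^{-1})''=-h_i''/(h_i')^3\lesssim\omega/\sigma_i^2\lesssim1.$$

The $i$-marks trace $h_i^{-1}$, so consecutive gaps between them differ by $O(1)$. For large $m_3$, (C3) forces all these gaps in the lap to have the same length $A_i$. By (C4), the numbers $A_1,\dots,A_t$ solve $\mathcal E$ with $A_1=n$. Hence $n\in W$. ∎

## 5 Discussion

Factorials and powers of $b$ are effectively sparse and effectively procyclic in the sense of [1]. The reduction of that paper therefore applies, and their MSO theory is Turing-equivalent to the acceptance problem for their order word. The undecidability comes entirely from the slow drift in the number of powers between consecutive factorials. It persists for the single predicate $\mathsf{Fac}\cup2^{\mathbf N}$, whose two parts are separated, up to finitely many elements, by divisibility by 3.

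Among superlinear Hardy field functions of polynomial growth, it remains to classify those asymptotic to a monomial. Both outcomes occur. Polynomials with integer coefficients give decidable theories. On the other hand, $n^2+\lfloor n\log n\rfloor$ gives an undecidable one by Thm. 4.1, because $n^2$ is periodic modulo 8. We do not know what happens for $\lfloor\sqrt2\,n^2+n\log n\rfloor$.

Our method also does not reach functions of superpolynomial growth, since none of their derivatives tends to zero. In particular, it leaves open the case of factorials and squares, whose order word is governed by $\lfloor\sqrt{n!}\rfloor$.
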